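\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hi}{\mathcal{H}}

\begin{document}
\title{A short solution of Naimark's Problem for graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rangaswamy and Tomforde determined which graph $C^*$-algebras and Leavitt path algebras have only one irreducible representation. We give a short, self-contained proof of their theorem, for arbitrary graphs and fields, that treats both kinds of algebra at once. The main step compares a path that always turns left with a path that always turns right: a common tail of the two cannot pass through a fork. The proof needs no quotient graphs, Morita equivalence, diagonal construction, or counting of equivalence classes.
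\end{abstract}

\maketitle

\section{Introduction}

The compact operators on a Hilbert space have only one irreducible representation up to unitary equivalence, and Naimark \cite{Nai} asked about the converse.

\smallskip

\noindent \textbf{Naimark's Problem:} \emph{Must a $C^*$-algebra whose irreducible representations are all unitarily equivalent be isomorphic to $\K(\Hi)$ for a Hilbert space $\Hi$?}

\smallskip

Rosenberg \cite{Ros} showed that the answer is yes for separable algebras. Akemann and Weaver \cite{AW} built a counterexample from the diamond principle, and counterexamples in ZFC have recently been announced \cite{OAI, Tan}. Positive results therefore have to use the structure of a particular class of algebras. The same is true of the following variant, considered in \cite{RT}, in which $M_\Lambda(k)$ is the algebra of finitely supported $\Lambda \times \Lambda$ matrices over a field $k$.

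\smallskip

\noindent \textbf{Algebraic Naimark's Problem:} \emph{Must a $k$-algebra with exactly one simple module, up to isomorphism, be of the form $M_\Lambda(k)$?}

\smallskip

Suri and Tomforde \cite{ST} solved the first problem for graph $C^*$-algebras that are AF or come from row-countable graphs; see also \cite[\S 5.1]{FGG}. Ara and Rangaswamy \cite{AR15} described the Leavitt path algebras with at most countably many simple modules. Rangaswamy and Tomforde then answered both questions affirmatively for all graphs. Their main theorem \cite[Theorem~5.1]{RT} is the equivalence of eight conditions, and we reprove it in full as Theorem~\ref{main-thm}. (Their separate results on countable spectra are not treated here.) Our proof is simpler than theirs at each of its four stages.

\begin{itemize}
\item[(a)] \emph{Finding a line point.} In \cite[Lemmas~4.6 and~4.7]{RT} this is a diagonal construction in an acyclic graph, a version of which is reused in \cite{RS}. The earlier arguments use the Cantor set \cite{AR15} or Rosenberg's theorem \cite{ST}. We simply compare two paths (Lemma~\ref{two-paths-lem}). This is the main new idea, and it works in any graph.

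\item[(b)] \emph{Excluding cycles.} In \cite[Lemmas~4.1, 4.2, and~4.5]{RT} the two algebras are handled separately, with two cases each, using quotient graphs, Morita equivalence, extension of representations from ideals, and an uncountable family of paths. We multiply one generator by a root of unity.

\item[(c)] \emph{Irreducibility and inequivalence.} The case analysis and estimates of \cite[Propositions~3.11 and~3.13]{RT} are replaced by the single limit \eqref{limit-eq}, which also does the work needed for (b).

\item[(d)] \emph{Identifying the algebra.} Instead of constructing matrix units as in \cite[Lemma~2.13]{RT}, we observe that a representation already at hand is the required isomorphism.
\end{itemize}

The representations we use are known. Representations on tail equivalence classes, and their twists by scalars, are due to Chen \cite{Che} for Leavitt path algebras and appear in Carlsen and Sims \cite[Lemma~3.2]{CS} for graph $C^*$-algebras. Infinite emitters were brought in by \cite{AR14, Ran, RT}, and twisting over an extension field comes from \cite{AR14}. Isolating a basis vector with diagonal projections is the usual way to prove irreducibility in this literature. From \cite{RT} we keep the plan of applying such representations to Naimark's Problem, and the short saturation argument in Lemma~\ref{saturation-lem}. Everything needed for Theorem~\ref{main-thm} is proved below.

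Section~\ref{prelim-sec} fixes notation, Section~\ref{rep-sec} constructs the representations, and Section~\ref{graph-sec} contains three lemmas on graphs and their algebras. The theorem follows in Section~\ref{main-sec}. A closing remark shows that, for Naimark's original question, Lemma~\ref{two-paths-lem} and textbook $C^*$-algebra theory already suffice.

\section{Preliminaries} \label{prelim-sec}

Throughout, $E = (E^0, E^1, r, s)$ is a directed graph of any cardinality with $E^0 \neq \emptyset$. A vertex is a \emph{sink} if it emits no edges and a \emph{bifurcation} if it emits at least two. It is \emph{regular} if it emits a finite nonzero number of edges, and \emph{singular} otherwise. Paths $e_1 e_2 \ldots$ satisfy $r(e_i) = s(e_{i+1})$, vertices count as paths of length zero, and $E^*$ is the set of finite paths. A \emph{cycle} is a finite path $c$ of positive length with $s(c) = r(c)$.

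\begin{definition}
A set $H \subseteq E^0$ is \emph{hereditary} if $r(s^{-1}(H)) \subseteq H$, and \emph{saturated} if it contains each regular vertex $w$ with $r(s^{-1}(w)) \subseteq H$. We write $\overline{H}$ for the smallest set containing $H$ that has both properties. The vertices that can be reached from $v$, including $v$ itself, form a hereditary set $T(v)$. If no vertex of $T(v)$ is a bifurcation or lies on a cycle, then $v$ is a \emph{line point}.
\end{definition}

\begin{definition}
A \emph{boundary path} is an infinite path or a finite path ending at a singular vertex, and $\partial E$ is the set of these. If $x = \mu z$ with $\mu \in E^*$ and $z \in \partial E$, we call $\mu$ a \emph{prefix} and $z$ a \emph{tail} of $x$. Two boundary paths are \emph{shift-tail equivalent} if they have a common tail. This is an equivalence relation, because of any two tails of a path, one is a tail of the other. The class of $x$ is written $[x]$.
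\end{definition}

\begin{definition}
The \emph{Leavitt path algebra} $L_k(E)$ over a field $k$ has as generators orthogonal idempotents $p_v$ ($v \in E^0$) and elements $s_e, s_e^*$ ($e \in E^1$), subject to
\begin{itemize}
\item[(R1)] $p_{s(e)} s_e p_{r(e)} = s_e$ and $p_{r(e)} s_e^* p_{s(e)} = s_e^*$;
\item[(R2)] $s_e^* s_e = p_{r(e)}$, and $s_e^* s_f = 0$ for $e \neq f$;
\item[(R3)] $p_v = \sum_{s(e) = v} s_e s_e^*$ for each regular vertex $v$.
\end{itemize}
The \emph{graph $C^*$-algebra} $C^*(E)$ is the universal $C^*$-algebra for the same relations, with each $p_v$ self-adjoint and $s_e^*$ the adjoint of $s_e$.
\end{definition}

Put $s_\alpha := s_{e_1} \cdots s_{e_n}$ and $s_\alpha^* := s_{e_n}^* \cdots s_{e_1}^*$ for $\alpha = e_1 \ldots e_n$, and $s_v = s_v^* := p_v$ for a vertex $v$. Relations (R1) and (R2) give
\begin{equation} \label{product-eq}
s_\beta^* s_\gamma = \begin{cases} s_\lambda & \text{if $\gamma = \beta\lambda$,} \\ s_\lambda^* & \text{if $\beta = \gamma\lambda$,} \\ 0 & \text{otherwise.} \end{cases}
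\end{equation}
Hence the \emph{monomials} $s_\alpha s_\beta^*$, where $r(\alpha) = r(\beta)$, span $L_k(E)$ and span a dense $*$-subalgebra of $C^*(E)$. The involution $s_\alpha s_\beta^* \mapsto s_\beta s_\alpha^*$ exchanges left and right $L_k(E)$-modules, so we consider only left modules.

\begin{notation}
The letter $A$ stands for either $L_k(E)$ or $C^*(E)$, and $A_0 \subseteq A$ is the span of the monomials. For $A = C^*(E)$ we take $k = \C$, representations are $*$-representations on Hilbert spaces, subspaces are closed, and an \emph{equivalence} is a unitary intertwiner. For $A = L_k(E)$, vector spaces carry the discrete topology and an \emph{equivalence} is a bijective $k$-linear intertwiner. Irreducible representations are nonzero by definition.
\end{notation}

\begin{remark} \label{matrix-rem}
We recall why $M_\Lambda(k)$ and $\K(\ell^2(\Lambda))$ have only one irreducible representation. Write $\Theta_{i,j}$ for the standard matrix units, let $\pi$ be irreducible, and choose a nonzero (respectively, unit) vector $\xi$ in the range of some $\pi(\Theta_{i,i})$. The vectors $\pi(\Theta_{j,i})\xi$, $j \in \Lambda$, are linearly independent (respectively, orthonormal), and the matrix units act on them as on the standard basis. By irreducibility they form a basis, so $\pi$ is equivalent to the defining representation.
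\end{remark}

\section{Representations on Boundary Paths} \label{rep-sec}

Let $X \subseteq \partial E$ be a shift-tail equivalence class. Let $V_X$ be the space of finitely supported functions $X \to k$ if $A = L_k(E)$, and let $V_X := \ell^2(X)$ if $A = C^*(E)$. We extend functions by zero to $\partial E$ and write $\delta_x$ for the point mass at $x$.

Let $p_v$ act on $V_X$ by restriction to the paths with source $v$. Let $s_e$ send $\delta_z$ to $\delta_{ez}$ and $s_e^*$ send $\delta_{ez}$ to $\delta_z$ whenever $s(z) = r(e)$, and let each annihilate the other point masses. Then (R1) and (R2) are clear, and (R3) holds because a boundary path with regular source has a first edge. We obtain a representation $\pi_X$ of $A$ with
\begin{equation} \label{action-eq}
\pi_X(s_\alpha s_\beta^*) \delta_y = \begin{cases} \delta_{\alpha z} & \text{if $y = \beta z$,} \\ 0 & \text{if $\beta$ is not a prefix of $y$.} \end{cases}
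\end{equation}

A cycle $c$ without repeated edges gives a second representation on the class $X$ of $c^\infty := ccc\ldots$. Choose a root of unity $\zeta \neq 1$ in an algebraic closure of $k$, and let the functions in $V_X$ take values in the field $k[\zeta]$. (For $C^*(E)$ this leaves the space unchanged.) For the first edge $e$ of $c$, multiply the operator of $s_e$ by $\zeta$ and that of $s_e^*$ by $\zeta^{-1}$. This preserves (R1)--(R3), and adjoints in the $C^*$-case, so it defines a representation $\pi_c$ of $A$, which we regard as a representation over $k$. Formula \eqref{action-eq} holds for $\pi_c$ up to a power of $\zeta$, and holds exactly when $\alpha = \beta$. Moreover,
\begin{equation} \label{twist-eq}
\pi_X(s_c)\delta_{c^\infty} = \delta_{c^\infty} \qquad \text{and} \qquad \pi_c(s_c)\delta_{c^\infty} = \zeta \delta_{c^\infty}.
\end{equation}

\begin{proposition} \label{rep-prop}
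The representations $\pi_X$ and $\pi_c$ are irreducible. If $X \neq Y$, then $\pi_X$ is not equivalent to $\pi_Y$, and $\pi_{[c^\infty]}$ is never equivalent to $\pi_c$.
\end{proposition}

\begin{proof}
Let $\pi$ be any of these representations and fix $x \in \partial E$. For a finite set $F \subseteq E^*$, let $F_x$ be the set of prefixes of $x$ in $F$, and put
$$ Q_F^\pi := \prod_{\mu \in F_x} \pi(s_\mu s_\mu^*) \prod_{\mu \in F \setminus F_x} \bigl(1 - \pi(s_\mu s_\mu^*)\bigr). $$
This operator restricts functions to the set $\{ y : F_y = F_x \}$. A boundary path is determined by its prefixes, so these sets decrease to $\{x\}$ as $F$ increases. Thus
\begin{equation} \label{limit-eq}
\lim_F Q_F^\pi \xi = \xi(x) \delta_x \qquad \text{for every vector $\xi$.}
\end{equation}
Indeed, the net is eventually constant if $\xi$ has finite support, and the $\ell^2$ case follows because $\| Q_F^\pi \| \leq 1$.

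By \eqref{limit-eq}, a nonzero invariant subspace $U$ contains a nonzero multiple of some point mass. By \eqref{action-eq}, it then contains a nonzero multiple of $\delta_y$ for every $y$ in the class. So $\pi_X$ is irreducible. For $\pi_c$, applying polynomials in $\pi_c(s_c)$ and using \eqref{twist-eq} gives $k[\zeta] \delta_{c^\infty} \subseteq U$. Applying monomials then gives $k[\zeta]\delta_y \subseteq U$ for all $y \in [c^\infty]$, so $\pi_c$ is irreducible too.

Now let $W$ be an equivalence from $\pi_X$ to $\pi$, and let $x \in X$. For every $F$ we have $W\delta_x = W Q_F^{\pi_X} \delta_x = Q_F^\pi W \delta_x$, so \eqref{limit-eq} gives $W\delta_x = a\delta_x$ for a scalar $a \neq 0$. If $\pi = \pi_Y$, this forces $x \in Y$, and hence $X = Y$. If $\pi = \pi_c$ and $x = c^\infty$, applying $s_c$ and using \eqref{twist-eq} gives $a = \zeta a$, which is impossible.
\end{proof}

\begin{corollary} \label{unique-cor}
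If all irreducible representations of $A$ are equivalent, then $\partial E$ is a single shift-tail equivalence class and $E$ has no cycles.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{rep-prop}, noting that a shortest cycle has no repeated edges.
\end{proof}

\section{Lemmas on Line Points} \label{graph-sec}

Call a path \emph{maximal} if it is infinite or ends at a sink. Maximal paths are boundary paths, and their tails are maximal.

\begin{lemma} \label{two-paths-lem}
Every graph has maximal paths $x$ and $y$ with the following property: if $z$ is a common tail of $x$ and $y$, then $T(s(z))$ contains no bifurcation.
\end{lemma}

\begin{proof}
At each vertex $w$ that is not a sink, choose outgoing edges $f(w)$ and $g(w)$, ``left'' and ``right'', with $f(w) \neq g(w)$ whenever $w$ is a bifurcation. Starting at any vertex and stopping only at a sink, let $x$ always follow $f$ and let $y$ always follow $g$. An edge $e$ of a common tail $z$ satisfies $f(s(e)) = e = g(s(e))$, so it is the only edge leaving $s(e)$. Since $z$ is maximal, $T(s(z))$ consists of the vertices of $z$, and none of them is a bifurcation.
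\end{proof}

\begin{lemma} \label{saturation-lem}
If $\partial E$ is a single shift-tail equivalence class, then there is a vertex $v$ such that $T(v)$ contains no bifurcation and $\overline{T(v)} = E^0$.
\end{lemma}

\begin{proof}
The paths of Lemma~\ref{two-paths-lem} have a common tail $z$. Put $v := s(z)$, so that $T(v)$ contains no bifurcation. A regular vertex outside $\overline{T(v)}$ emits an edge whose range is outside $\overline{T(v)}$. So if $\overline{T(v)} \neq E^0$, following such edges produces a boundary path that avoids $T(v)$. It has no tail in common with $z$, contrary to the hypothesis.
\end{proof}

When $T(v)$ contains no bifurcation, (R3) reads $s_e s_e^* = p_{s(e)}$ for $s(e) \in T(v)$, and induction on length gives
\begin{equation} \label{line-eq}
s_\lambda s_\lambda^* = p_{s(\lambda)} \qquad \text{for all $\lambda \in E^*$ with $s(\lambda) \in T(v)$.}
\end{equation}
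In this situation each $w \in T(v)$ is the source of exactly one boundary path $z_w$, and the paths $z_w$ are precisely the tails of $z_v$.

\begin{lemma} \label{iso-lem}
Let $v$ be a line point with $\overline{T(v)} = E^0$, and let $X := [z_v]$. Then $\pi_X$ is a $*$-isomorphism of $L_k(E)$ onto $M_X(k)$, respectively of $C^*(E)$ onto $\K(\ell^2(X))$.
\end{lemma}

\begin{proof}
Let $M := \{ s_\alpha s_\beta^* : r(\alpha) = r(\beta) \in T(v) \}$. Since $T(v)$ is hereditary, \eqref{product-eq} shows that the span $I$ of $M$ is an ideal of $A_0$. The set $\{ w : p_w \in I \}$ contains $T(v)$. It is hereditary because $p_{r(e)} = s_e^* p_{s(e)} s_e$, and saturated because $p_w = \sum_{s(e) = w} s_e p_{r(e)} s_e^*$ for regular $w$. It is therefore all of $E^0$, and so $M$ spans $A_0$.

If $r(\alpha) = r(\beta) = w \in T(v)$, then \eqref{action-eq} says that
$$ \pi_X(s_\alpha s_\beta^*) = \Theta_{\alpha z_w, \, \beta z_w}. $$
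Every matrix unit arises in this way, since any two paths in $X$ have some $z_w$ as a common tail. Suppose $s_{\alpha'} s_{\beta'}^*$, with $r(\alpha') = r(\beta') = w' \in T(v)$, gives the same matrix unit. Both $w$ and $w'$ lie on $z_v$, so by symmetry we may assume there is a path $\lambda$ from $w$ to $w'$. Then $\alpha\lambda$ and $\alpha'$ are prefixes of $\alpha z_w = \alpha' z_{w'}$ ending at $w'$. They are equal, because $w'$ lies on no cycle. Likewise $\beta\lambda = \beta'$, and \eqref{line-eq} gives $s_{\alpha'} s_{\beta'}^* = s_\alpha s_\beta^*$.

Thus $\pi_X$ carries the spanning set $M$ of $A_0$ bijectively onto the standard basis of $M_X(k)$, respecting the involutions. Hence it is a $*$-isomorphism of $A_0$ onto $M_X(k)$. For $A = C^*(E)$, it follows that $A_0$ is a union of finite-dimensional $C^*$-subalgebras on which $\pi_X$ is injective, and so isometric. Taking closures finishes the proof.
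\end{proof}

\section{The Solution of Naimark's Problem for Graph Algebras} \label{main-sec}

\begin{theorem}[Rangaswamy and Tomforde] \label{main-thm}
For a nonempty graph $E$ of any cardinality, the following conditions are equivalent.
\begin{itemize}
\item[(1)] There is a field $k$ for which all irreducible representations of $L_k(E)$ are equivalent; that is, all simple left (or all simple right) modules are isomorphic.
\item[(2)] The property in \textup{(1)} holds for every field $k$.
\item[(3)] All irreducible $*$-representations of $C^*(E)$ are unitarily equivalent.
\item[(4)] $E$ is acyclic and $\partial E$ is a single shift-tail equivalence class.
\item[(5)] $\overline{T(v)} = E^0$ for some line point $v$.
\item[(6)] $L_k(E)$ is $*$-isomorphic to $M_\Lambda(k)$ for some field $k$ and some set $\Lambda$.
\item[(7)] There is one set $\Lambda$ such that $L_k(E)$ is $*$-isomorphic to $M_\Lambda(k)$ for all fields $k$.
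\item[(8)] $C^*(E) \cong \K(\Hi)$ for some Hilbert space $\Hi$.
\end{itemize}
When they hold, one may take $\Lambda = \partial E$ and $\Hi = \ell^2(\partial E)$.
\end{theorem}

\begin{proof}
We verify the implications
\begin{gather*}
(1) \Rightarrow (4) \Rightarrow (5) \Rightarrow (7) \Rightarrow (2) \Rightarrow (1), \\
(7) \Rightarrow (6) \Rightarrow (1), \qquad (5) \Rightarrow (8) \Rightarrow (3) \Rightarrow (4).
\end{gather*}

\noindent $(1) \Rightarrow (4)$ and $(3) \Rightarrow (4)$: These are Corollary~\ref{unique-cor}.

\noindent $(4) \Rightarrow (5)$: As $E$ is acyclic, the vertex given by Lemma~\ref{saturation-lem} is a line point.

\noindent $(5) \Rightarrow (7)$ and $(5) \Rightarrow (8)$: Apply Lemma~\ref{iso-lem}, in which $X$ does not depend on $k$.

\noindent $(7) \Rightarrow (2)$, $(6) \Rightarrow (1)$, and $(8) \Rightarrow (3)$: These follow from Remark~\ref{matrix-rem}.

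\noindent $(2) \Rightarrow (1)$ and $(7) \Rightarrow (6)$: Choose any field.

Finally, (4) shows that the class $X$ in Lemma~\ref{iso-lem} is $\partial E$.
\end{proof}

\begin{corollary}
No graph $C^*$-algebra is a counterexample to Naimark's Problem, and no Leavitt path algebra is a counterexample to the Algebraic Naimark's Problem.
\end{corollary}

\begin{remark}[A direct route from (3) to (8)]
A reader who wants only the answer to Naimark's original question need not construct irreducible representations or exclude cycles. Besides Lemma~\ref{two-paths-lem}, the argument uses the standard fact that every $p_v$ is nonzero, and three textbook results \cite{Mur}: a proper closed ideal of a $C^*$-algebra is an intersection of primitive ideals; a nonzero corner of a simple $C^*$-algebra is simple; and an irreducible $C^*$-algebra of operators that contains one nonzero compact operator contains them all.

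Let $\pi$, acting on $\Hi$, be the only irreducible representation of $A = C^*(E)$. Then $A$ is simple. Take $x$ and $y$ from Lemma~\ref{two-paths-lem}. As $\mu$ runs over the prefixes of $x$, the nonzero projections $s_\mu s_\mu^*$ decrease. The states equal to $1$ on all of them form a nonempty weak$^*$ compact face of the state space, which contains a pure state. So some unit vector $\xi \in \Hi$ is fixed by every $\pi(s_\mu s_\mu^*)$. Choose $\eta$ similarly for $y$.

By irreducibility, $\langle \pi(s_\alpha s_\beta^*)\eta, \xi \rangle \neq 0$ for some monomial. Hence $s_\mu^* s_\alpha s_\beta^* s_\nu \neq 0$ for all prefixes $\mu$ of $x$ and $\nu$ of $y$. By \eqref{product-eq} and maximality, $x = \alpha x'$ and $y = \beta y'$. Then $s_{\mu'}^* s_{\nu'} \neq 0$ for all prefixes $\mu'$ of $x'$ and $\nu'$ of $y'$, so $x' = y'$. Thus some $T(v)$ contains no bifurcation.

If no cycle meets $T(v)$, then every nonzero monomial in $p_v A p_v$ equals $p_v$ by \eqref{line-eq}. Otherwise move $v$ forward onto a cycle, and let $c$ be the shortest cycle at $v$. By \eqref{line-eq}, $s_c$ is a unitary in $p_v A p_v$, and every nonzero monomial in this corner is an integer power of it. In both cases $p_v A p_v$ is commutative and simple, so it is $\C p_v$. Therefore $\pi(p_v)$ has rank one, $\pi(A) \supseteq \K(\Hi)$, and simplicity gives $A \cong \K(\Hi)$.
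\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} C.~Akemann and N.~Weaver, \emph{Consistency of a counterexample to Naimark's problem}, Proc. Natl. Acad. Sci. USA \textbf{101} (2004), 7522--7525.

\bibitem{AR14} P.~Ara and K.~M.~Rangaswamy, \emph{Finitely presented simple modules over Leavitt path algebras}, J. Algebra \textbf{417} (2014), 333--352.

\bibitem{AR15} P.~Ara and K.~M.~Rangaswamy, \emph{Leavitt path algebras with at most countably many irreducible representations}, arXiv:1309.7917.

\bibitem{CS} T.~M.~Carlsen and A.~Sims, \emph{On Hong and Szyma\'nski's description of the primitive-ideal space of a graph algebra}, arXiv:1512.02850.

\bibitem{Che} X.-W.~Chen, \emph{Irreducible representations of Leavitt path algebras}, Forum Math. \textbf{27} (2015), 549--574.

\bibitem{FGG} C.~Farsi, E.~Gillaspy, and D.~Gon\c{c}alves, \emph{Irreducibility and monicity for representations of $k$-graph $C^*$-algebras}, arXiv:2102.02910.

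\bibitem{Mur} G.~J.~Murphy, \emph{$C^*$-algebras and operator theory}, Academic Press, Boston, 1990.

\bibitem{Nai} M.~A.~Naimark, \emph{On a problem of the theory of rings with involution}, Uspekhi Mat. Nauk \textbf{6} (1951), 160--164.

\bibitem{OAI} OpenAI, \emph{A counterexample to Naimark's problem in ZFC}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Ran} K.~M.~Rangaswamy, \emph{On simple modules over Leavitt path algebras}, J. Algebra \textbf{423} (2015), 239--258.

\bibitem{RS} K.~M.~Rangaswamy and A.~K.~Srivastava, \emph{Graded Naimark's Problem for Leavitt path algebras}, arXiv:2506.08305.

\bibitem{RT} K.~M.~Rangaswamy and M.~Tomforde, \emph{Naimark's Problem for graph $C^*$-algebras and Leavitt path algebras}, arXiv:2502.03743.

\bibitem{Ros} A.~Rosenberg, \emph{The number of irreducible representations of simple rings with no minimal ideals}, Amer. J. Math. \textbf{75} (1953), 523--530.

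\bibitem{ST} N.~Suri and M.~Tomforde, \emph{Naimark's problem for graph $C^*$-algebras}, Illinois J. Math. \textbf{61} (2017), 479--495.

\bibitem{Tan} R.~Tanaka, \emph{A separably representable counterexample to Naimark's problem in ZFC}, arXiv:2609.26930.

\end{thebibliography}

\end{document}
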